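# Fixed Prices, Lotteries, and Money Burning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A good must be assigned to one of two agents. Truthful reporting must be a dominant strategy, no subsidy is available, and any money not returned to the agents is lost. Earlier work identified the welfare-maximizing *deterministic* mechanisms for independent values. I solve the problem over all *randomized* mechanisms whenever the joint density of values is symmetric and log-concave, allowing correlation of either sign. The optimum gives the good to one agent and lets the two trade at a fixed price. Both hypotheses matter. Lotteries combined with money burning beat every fixed-price and option mechanism for some independent log-concave values arbitrarily close to the uniform case. They also do so for some identically distributed values with an increasing hazard rate.

## 1 Introduction

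Two partners are splitting up and must decide who keeps their firm. One procedure is an *auction*: the higher bidder takes the firm and pays the lower bid. Another is a *fixed price*: one partner is named the owner, and the firm changes hands at a preset price if both agree. Each procedure makes honesty a dominant strategy, and each wastes something. The auction finds the right owner, but its revenue cannot all be returned to the partners without distorting their bids. The fixed price keeps all the money between them, but it cannot rank two values on the same side of the price. The same choice faces two heirs to a house, or two divisions competing for one facility.

Many mechanisms lie between these two. A designer could auction the good for some reports, post a price for others, and rebate part of the revenue. Drexl and Kleiner (2015) and Shao and Zhou (2016) showed that, for independent values satisfying hazard-rate conditions, no deterministic mechanism beats the better of a fixed price and an option to buy at a fixed price.

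The restriction to deterministic mechanisms is substantive. A deterministic allocation rule is an increasing boundary in the space of reports, and a randomized rule is a lottery over such boundaries. The budget constraint applies to the lottery as a whole, so the surplus from one boundary can cover the deficit from another. In the neighboring problem of bilateral trade, Babaioff, Nisan, and Shaulker (2026) recently showed that this can raise the traders' surplus by an unbounded factor.

I ask whether prices remain optimal once lotteries are allowed. Theorem 1 shows that they do for every symmetric log-concave joint density. This covers independent draws from any log-concave density, such as the uniform, normal, exponential, or logistic. It also covers correlated values, for which, to my knowledge, even the optimal deterministic mechanism was unknown.

Theorem 2 shows that an arbitrarily small asymmetry can overturn the conclusion. Example 2 shows that log-concavity cannot be weakened to an increasing hazard rate. In both cases the better mechanism is ex post individually rational.

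The proof evaluates burned money under an artificial distribution with the same marginals as the true one. An agent's rebate can depend only on the other agent's report, so expected rebates are the same under both distributions. I choose the artificial distribution so that, apart from burned money, welfare depends on the allocation only along a single decreasing curve. A fixed price allocates efficiently along that curve. The main work is to show that the required distribution is nonnegative.

Section 2 reviews earlier work and Section 3 sets up the model. Section 4 evaluates price mechanisms, and Section 5 compares them with all feasible mechanisms. Section 6 proves Theorem 1. Sections 7 and 8 give extensions and remaining questions.

## 2 Related literature

Green and Laffont (1979) showed that efficiency, dominant strategies, and budget balance are incompatible. One response keeps efficiency and rebates as much revenue as possible (Moulin, 2009; Guo and Conitzer, 2010). De Clippel et al. (2014) show that giving up efficiency can improve worst-case welfare. Hartline and Roughgarden (2008) maximize expected utility when every payment is lost. Here the allocation and the rebates are chosen together. Mishra and Sharma (2016) describe the budget-balanced version of this problem as a considerably harder analogue of optimal auction design.

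The closest papers are Drexl and Kleiner (2015) and Shao and Zhou (2016). The first treats independent values with increasing hazard rates under a participation constraint. The second treats independent, identically distributed values under a strong regularity condition. Both find that fixed-price or option mechanisms are optimal among deterministic mechanisms. As far as I know, the randomized problem has been solved only for independent uniform values, in Shao and Zhou's work, while Drexl and Kleiner explore it numerically.

In bilateral trade, the seller can insist on keeping the good. Budget-balanced dominant-strategy mechanisms are then lotteries over posted prices (Hagerty and Rogerson, 1987; Čopič and Ponsatí, 2016). With independent, identically distributed values, the best price is the mean (Kang and Vondrák, 2019). Babaioff, Nisan, and Shaulker (2026) construct distributions under which lotteries and money burning do far better than any price. Bilateral-trade mechanisms without a deficit are feasible in my model, so Theorem 1 rules out any such gain for symmetric log-concave values.

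The proof draws on three classical ideas. Replacing a distribution by another with the same marginals is the easy direction of Kantorovich duality. For independent values, the curve I use is the pairing that splits a distribution into two-point distributions with a common mean (see Pinelis, 2009). One estimate uses the parametrization by mass from the standard proof of the Prékopa–Leindler inequality, which goes back to Henstock and Macbeath (1953).

## 3 Model

Agents 1 and 2 value a good at $a$ and $b$. Values lie in a closed interval $\Theta\subseteq\mathbb R$, possibly unbounded. They have finite means, a joint density $f$, and a joint distribution function $F$. The density is *symmetric* if $f(a,b)=f(b,a)$. It is *log-concave* if $\log f$ is concave, with the value $-\infty$ allowed.

A mechanism consists of Borel functions $x:\Theta^2\to[0,1]$ and $\tau_1,\tau_2:\Theta^2\to\mathbb R$. Agent 1 receives the good with probability $x$, agent 2 receives it otherwise, and agent $i$ pays $\tau_i$. The mechanism is *feasible* if, for all $a,a',b,b'\in\Theta$,

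$$
\begin{aligned}
a\,x(a,b)-\tau_1(a,b)&\ge a\,x(a',b)-\tau_1(a',b),\\
b\,(1-x(a,b))-\tau_2(a,b)&\ge b\,(1-x(a,b'))-\tau_2(a,b'),
\end{aligned}\tag{IC}
$$

$$
B(a,b):=\tau_1(a,b)+\tau_2(a,b)\ge0. \tag{ND}
$$

The amount $B$ is burned. The designer maximizes *welfare*, the expected sum of utilities:

$$
W=\mathbb E\,[\,a\,x+b\,(1-x)-B\,].
$$

### 3.1 Discussion of the model

**Randomization.** Both constraints are imposed in expectation over the mechanism's own lottery. An upper bound on $W$ therefore also applies if they must hold for every outcome of the lottery.

**Reports.** The constraints hold on all of $\Theta^2$, including pairs of reports outside the support of $f$.

**Participation.** A mechanism is *individually rational* if both agents have nonnegative utility at every profile of values. I do not impose this. When $\Theta\subseteq[0,\infty)$, all the mechanisms I exhibit satisfy it, so the results hold with or without the requirement.

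## 4 Price mechanisms

Name one agent the owner and fix $p\in\Theta$. In a *fixed-price mechanism*, the other agent buys the good at $p$ if her value is above $p$ and the owner's is below it. In an *option mechanism*, she buys at $p$ whenever her value is above $p$. I call both kinds *price mechanisms*. They are feasible and burn nothing.

The gain from trade at the price $p$ is

$$
T(p):=\mathbb E\big[(a-b)\mathbf 1\{a>p>b\}\big].
$$

**Proposition 1.** *If $f$ is symmetric, then*

$$
T(p)=\mathbb E\big[(a-b)\mathbf 1\{a>p\}\big]=\mathbb E\big[(a-b)\mathbf 1\{b<p\}\big], \tag{1}
$$

*and all four price mechanisms with price $p$ have welfare $\mathbb E[b]+T(p)$.*

Indeed, by symmetry $a-b$ integrates to zero over $\{a,b>p\}$ and over $\{a,b<p\}$. The function $T$ is continuous, vanishes outside the interior of $\Theta$, and tends to zero at infinity. It therefore has a maximizer $p^*\in\Theta$.

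## 5 General mechanisms

**When are prices optimal?** The main result says that neither lotteries nor money burning improve on the mechanisms just described.

**Theorem 1.** *Suppose $f$ is symmetric and log-concave. Then every feasible mechanism satisfies*

$$
W\le \mathbb E[b]+T(p^*).
$$

*Hence each fixed-price or option mechanism with price $p^*$ is optimal.*

For independent values with mean $\mu$, equation (1) gives $T(p)=\mathbb E[(a-\mu)\mathbf 1\{a>p\}]$, which is largest at $p=\mu$.

**Corollary 1.** *If the values are independent draws from a log-concave density with mean $\mu$, then the fixed price $\mu$ is optimal among all feasible mechanisms. Optimal welfare is $\mathbb E\max\{a,\mu\}$.*

The theorem also gives the exact welfare cost of the constraints when values are correlated.

**Example 1.** Let the values be jointly normal with common mean $\mu$, common variance $\sigma^2$, and correlation $\rho\in(-1,1)$. Then $T(p)=(1-\rho)\,\mathbb E[(a-\mu)\mathbf 1\{a>p\}]$, so $T(p^*)=(1-\rho)\sigma/\sqrt{2\pi}$. The first-best gain over a coin toss is $\mathbb E(a-b)_+=\sigma\sqrt{(1-\rho)/\pi}$. The best feasible mechanism thus captures exactly the fraction

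$$
\sqrt{(1-\rho)/2}
$$

of that gain.

**When are prices not optimal?** Drexl and Kleiner's result for deterministic mechanisms does not need symmetry. Once lotteries are allowed, symmetry cannot be dropped.

**Theorem 2.** *Let $\Theta=[0,2]$ and $\varepsilon>0$. There are independent values with log-concave densities such that:*

1. *their joint density is within $\varepsilon$ in $L^1$ of the uniform density on $[0,1]^2$;*
2. *some feasible, individually rational mechanism has strictly higher welfare than every price mechanism.*

In the construction, the agents' mean values are $c+\delta$ and $c-\delta$, and the best fixed price ties with the best option. Fix $e\in(0,\delta)$. Call agent 1 *eager* if $a<c-\delta$, *hesitant* if $c-\delta\le a<c-e$, and *unwilling* otherwise. Classify agent 2 in the same way, using $2c-b$ in place of $a$. Agent 2 receives the good with the following probabilities:

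| | 2 eager | 2 hesitant | 2 unwilling |
|---|---|---|---|
| **1 eager** | $1$ | $\frac{\delta}{\delta+e}$ | $\frac{2e\delta}{(\delta+e)^2}$ |
| **1 hesitant** | $\frac{\delta}{\delta+e}$ | $\frac{\delta}{\delta+e}$ | $0$ |
| **1 unwilling** | $\frac{2e\delta}{(\delta+e)^2}$ | $0$ | $0$ |

At $e=0$ this rule is a fixed price, and at $e=\delta$ it is a coin toss between two options. In between, it can be implemented by burning money only when both agents are hesitant. For small $e$, the expected amount burned is of order $e\delta^2$, while the allocation improves by an amount of order $e\delta$. Appendix A.4 gives the proof.

Symmetry together with an increasing hazard rate is not enough either.

**Example 2.** Let the values be independent on $\Theta=[0,3]$, each with density $1/6$ on $[0,2)$ and $2/3$ on $[2,3]$. The hazard rate is increasing. The best price mechanism has welfare $7/3$, and some feasible, individually rational mechanism has strictly more.

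Appendix B verifies the example.

## 6 Proof of Theorem 1

I use Prékopa's (1973) theorem throughout: if $\psi(u,v)$ is log-concave on $\mathbb R^n\times\mathbb R^m$, then $u\mapsto\int\psi(u,v)\,dv$ is log-concave. In particular, $T$ is log-concave, and convolutions of log-concave densities are log-concave. Lemmas 1, 3, and 4 are proved in the appendix.

**Smoothing the problem.** The first step removes questions of differentiability.

**Lemma 1.** *It suffices to prove the bound in Theorem 1 when $\Theta=\mathbb R$, payments are bounded, and $f$ is a compactly supported, symmetric, log-concave density convolved with a centered isotropic Gaussian. In that case $T'>0$ on $(-\infty,p^*)$ and $T'<0$ on $(p^*,\infty)$.*

I assume these conditions for the rest of the section. The density $f$ is then positive and smooth, and it and its derivatives have Gaussian tails.

**Rewriting welfare.** For a bounded Borel function $x$, define

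$$
P_x(a,b):=(a-b)\,x(a,b)-\int_0^a x(s,b)\,ds+\int_0^b x(a,s)\,ds.
$$

By Myerson's (1981) characterization, (IC) holds if and only if $x$ is nondecreasing in $a$, nonincreasing in $b$, and

$$
\begin{aligned}
\tau_1(a,b)&=a\,x(a,b)-\int_0^a x(s,b)\,ds+r_1(b),\\
\tau_2(a,b)&=-b\,x(a,b)+\int_0^b x(a,s)\,ds+r_2(a),
\end{aligned}\tag{2}
$$

where $r_1(b)=\tau_1(0,b)$ and $r_2(a)=\tau_2(a,0)$. Thus $B=P_x+r_1(b)+r_2(a)$.

Write $\simeq$ for equality up to adding a function of $a$ and a function of $b$. If $u$ is the indicator of a half-line with endpoint $\alpha$, then $a\,u(a)-\int_0^a u$ equals $\alpha\,u(a)$ plus a constant. Consequently,

$$
P_x\simeq(\alpha-\beta)\,x\quad\text{if $x$ is the indicator of a quadrant with corner }(\alpha,\beta), \tag{3}
$$

and the added functions are bounded. Finally, let

$$
Q(\alpha,\beta):=\mathbb E\big[(a-b)\mathbf 1\{a<\alpha,\ b<\beta\}\big].
$$

**Lemma 2.** *Let $\pi$ be a probability measure with the same marginals as $f$, and let $\Pi$ be its distribution function. There is a finite signed measure $\Lambda$ such that every feasible mechanism with bounded payments satisfies*

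$$
W=\mathbb E[b]+\int x\,d\Lambda-\int B\,d\pi. \tag{4}
$$

*Moreover,*

$$
\Lambda\{a>\alpha,\ b<\beta\}=T(\beta)-Q(\alpha,\beta)+(\alpha-\beta)\,(F-\Pi)(\alpha,\beta). \tag{5}
$$

*Proof.* Consider the linear functional

$$
x\mapsto \mathbb E[(a-b)x]+\int P_x\,d\pi-\mathbb E[P_x]
$$

on bounded Borel functions. Since $|P_x|\le2(|a|+|b|)\sup|x|$, it is continuous under bounded pointwise convergence. It is therefore integration against a finite signed measure $\Lambda$.

The marginals agree, so $\int B\,d\pi-\mathbb E[B]=\int P_x\,d\pi-\mathbb E[P_x]$. This gives (4).

Now let $x$ be the indicator of $\{a>\alpha,\ b<\beta\}$. By (1), $\mathbb E[(a-b)x]=T(\beta)-Q(\alpha,\beta)$. Equal, atomless marginals give $\int x\,d\pi-\mathbb E[x]=(F-\Pi)(\alpha,\beta)$. Together with (3), this proves (5). ∎

**Choosing the distribution.** Define

$$
R(\alpha,\beta):=\frac{Q(\alpha,\beta)}{\alpha-\beta},\qquad S(\alpha,\beta):=\frac{T(\alpha)-T(\beta)}{\alpha-\beta}.
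$$

Both numerators are smooth and antisymmetric, so $R$ and $S$ extend to smooth symmetric functions on $\mathbb R^2$. Set

$$
\Pi_-:=F-R,\qquad \Pi_+:=F-R-S,\qquad \Pi:=\max\{\Pi_-,\Pi_+\}. \tag{6}
$$

Substituting $\Pi_-$ into the right side of (5) gives $T(\beta)$, and substituting $\Pi_+$ gives $T(\alpha)$. Each depends on only one variable. This choice therefore confines $\Lambda$ to the curve where $\Pi_-$ and $\Pi_+$ meet.

To illustrate, take independent uniform values on $[0,1]$. The formulas give $\Pi=\frac12\alpha\beta+\frac12(\alpha+\beta-1)_+$ on the unit square. This is an equal mixture of the true distribution and the uniform distribution on the line $a+b=1$.

**Showing that the distribution is nonnegative.** The next lemma is the main use of log-concavity.

**Lemma 3.** *If $\min\{\alpha,\beta\}\le p^*$, then $\partial_\alpha\partial_\beta\Pi_-\ge0$. If $\max\{\alpha,\beta\}\ge p^*$, then $\partial_\alpha\partial_\beta\Pi_+\ge0$.*

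Each piece of $\Pi$ thus has a nonnegative density wherever it is used. The mass on the curve between the two pieces is nonnegative as well.

**Lemma 4.** *The function $\Pi$ in (6) is the distribution function of a probability measure $\pi$ with the same marginals as $f$.*

**Optimality of the price.** Apply Lemma 2 with this $\pi$. Since $F-\Pi=R+\min\{0,S\}$, equation (5) becomes

$$
\Lambda\{a>\alpha,\ b<\beta\}=
\begin{cases}
\min\{T(\alpha),T(\beta)\},&\alpha\ge\beta,\\
\max\{T(\alpha),T(\beta)\},&\alpha<\beta.
\end{cases}\tag{7}
$$

For $0<\ell<T(p^*)$, let $b_\ell<p^*<a_\ell$ be the two solutions of $T(p)=\ell$. I claim that

$$
\int x\,d\Lambda=\int_0^{T(p^*)}\big[x(a_\ell,b_\ell)-x(b_\ell,a_\ell)\big]\,d\ell. \tag{8}
$$

The quadrants in (7) determine a finite signed measure, so it suffices to check their indicators. For these, the right side of (8) equals:

- $T(\beta)$ if $\alpha,\beta\le p^*$;
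- $T(\alpha)$ if $\alpha,\beta\ge p^*$;
- $\min\{T(\alpha),T(\beta)\}$ if $\beta<p^*<\alpha$;
- $T(p^*)-\big[T(p^*)-\max\{T(\alpha),T(\beta)\}\big]$ if $\alpha<p^*<\beta$.

Each case agrees with (7). Combining (4) and (8) yields

$$
W=\mathbb E[b]+\int_0^{T(p^*)}\big[x(a_\ell,b_\ell)-x(b_\ell,a_\ell)\big]\,d\ell-\int B\,d\pi .
$$

The bracket is at most one and $B\ge0$, so $W\le\mathbb E[b]+T(p^*)$. By Proposition 1, the price mechanisms at $p^*$ attain this bound. ∎

## 7 Extensions

**Heavier tails.** Both $W$ and $T$ are linear in $f$. Applying Theorem 1 to each component of a mixture gives the following.

**Corollary 2.** *Suppose $f$ is a mixture of symmetric log-concave densities whose functions $T$ have a common maximizer $p$. Then the price mechanisms at $p$ are optimal.*

This covers every symmetric, unimodal elliptical density with a finite mean $\mu$, including bivariate Student densities with more than one degree of freedom. Such a density is a mixture of uniform densities on ellipses centered at $(\mu,\mu)$. For each of these, $T$ is log-concave and symmetric about $\mu$, so $\mu$ maximizes it.

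**A public project.** Suppose two agents value a project at $v_1\in\Theta$ and $v_2\in C-\Theta$, where $C$ is its cost. The project is built with probability $x$, and the agents' payments must satisfy $s_1+s_2\ge Cx$. Set

$$
a=v_1,\qquad b=C-v_2,\qquad \tau_1=s_1,\qquad \tau_2=s_2-Cx.
$$

This gives the model of Section 3, up to a term in agent 2's utility that no report affects.

**Corollary 3.** *Suppose $(v_1,v_2)$ has a log-concave density that is invariant under $(v_1,v_2)\mapsto(C-v_2,C-v_1)$. Among all randomized dominant-strategy mechanisms without a deficit, it is optimal to fix cost shares $p^*$ and $C-p^*$ and to build when both agents accept them.*

## 8 Discussion

A fixed price ignores most of what the agents know. When they are ex ante alike and their values are log-concave, no feasible mechanism can put the remaining information to profitable use. In particular, no auction with any system of rebates does better. When the agents differ even slightly, restricting attention to price mechanisms can lose welfare.

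Several questions remain open. Theorem 2 does not identify the optimal mechanism for asymmetric agents. Theorem 1 does not cover distributions that satisfy Shao and Zhou's regularity condition but lack a log-concave density. I have also assumed that there are two agents and that the good is always assigned. With more agents, a rebate can depend on several reports, so the artificial distribution would have to match the joint law of every group that omits one agent.

## Appendix A: Omitted proofs

### A.1 Proof of Lemma 1

Say that $f_n\to f$ if $\int(1+|a|+|b|)\,|f_n-f|\to0$. Under this convergence, $\mathbb E[b]$ and $\mathbb E[(a-b)x]$ converge, and $T$ converges uniformly.

Take compact intervals $\Theta_n$ increasing to $\Theta$. Restrict the mechanism to $\Theta_n^2$ and condition $f$ on that square. Feasibility, symmetry, and log-concavity are preserved. The conditional densities converge to $f$, and $\mathbb E[B]$ converges by monotone convergence. We may therefore assume that $\Theta$ is compact.

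Extend the mechanism to $\mathbb R^2$ by replacing each report with the nearest point of $\Theta$. This preserves (ND). It also preserves (IC): by monotonicity of $x$, a type outside $\Theta$ weakly prefers the nearest endpoint to any other report.

Since $x$ is constant in each argument on either side of $\Theta$, the terms in (2) other than $r_1$ and $r_2$ are bounded. By (ND), $r_1$ and $r_2$ are then bounded below. Replace each $r_i$ by $\min\{r_i,N\}$. For large $N$, this preserves feasibility and weakly raises welfare. We may therefore assume that payments are bounded.

Now convolve $f$ with centered isotropic Gaussians of vanishing variance. The resulting densities are symmetric and log-concave, and they converge to $f$. Since $B$ is bounded, both sides of the desired inequality converge.

For the last claim, let $f_0$ be the compactly supported density, $f$ the smoothed density, and $\phi$ the one-dimensional Gaussian kernel. By (1),

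$$
T'(p)=\int (t-p)f(t,p)\,dt=\iint(a-p)\,\phi(p-b)\,f_0(a,b)\,da\,db. \tag{9}
$$

This is real-analytic in $p$. Since $T$ is positive and log-concave, its critical points form an interval of maximizers. Since $T$ is analytic and nonconstant, that interval is a single point. ∎

### A.2 Proof of Lemma 3

**Step 1: A one-dimensional inequality.** Consider $\Pi_-$. By symmetry and continuity, we may assume $\alpha>\beta$ and $\beta\le p^*$. Translating both values by the same constant, we may take $\beta=0$. Define

$$
k(t):=f(t,0)=f(0,t),\qquad m(t):=\int_0^t s\,k(s)\,ds,\qquad g(t):=\int_{-\infty}^0(t-s)f(t,s)\,ds.
$$

The function $g$ is positive and log-concave on $[0,\infty)$.

Since $Q_{\alpha\beta}=(\alpha-\beta)f$, differentiation gives

$$
(\alpha-\beta)^3\,\partial_\alpha\partial_\beta\Pi_-=2Q-(\alpha-\beta)(Q_\alpha-Q_\beta).
$$

At $(\alpha,0)$ we have $Q=\int_0^\alpha g$, $Q_\alpha=g(\alpha)$, and $Q_\beta=m(\alpha)-g(0)$. We must therefore show that

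$$
\Phi(\alpha):=2\int_0^\alpha g(t)\,dt-\alpha\big[g(\alpha)+g(0)-m(\alpha)\big]\ge0. \tag{10}
$$

By (9), the assumption $0\le p^*$ gives

$$
m(\infty)-g(0)=T'(0)\ge0. \tag{11}
$$

**Step 2: The case $g(\alpha)\ge g(0)$.** Write $g(t)=tG(t)+E(t)$, where

$$
G(t):=\int_{-\infty}^0 f(t,s)\,ds,\qquad E(t):=\int_{-\infty}^0(-s)f(t,s)\,ds.
$$

I first derive two differential inequalities. For each $c$, the function $u\mapsto f(c+u,c-u)$ is even and log-concave, so it is nonincreasing for $u\ge0$. Hence $\partial_tf(t,s)\le\partial_sf(t,s)$ when $t\ge s$. Integrating over $s<0$ gives

$$
G'(t)\le k(t)\quad\text{for }t\ge0. \tag{12}
$$

Next, the function $(t,r)\mapsto\int(r-s)_+f(t,s)\,ds$ is log-concave. Let $n=E'(t)/G(t)$. At $(t,0)$, the derivative of this function in the direction $(1,-n)$ is $E'-nG=0$. Its second derivative in that direction is therefore nonpositive:

$$
E''\le 2nG'-n^2k. \tag{13}
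$$

Now let $\Psi(t):=g(t)-g(0)-tg'(t)+m(t)$. Then

$$
\Phi'=\Psi+t^2k,\qquad \Psi'=t\,(k-g''),\qquad (\Psi+t^2G')'=t\,(k-E''). \tag{14}
$$

Let $t_1$ maximize the log-concave function $G$ on $[0,\infty)$. Since $\Phi(0)=0$, it suffices to show that $\Phi'(t)\ge0$ for each $t\in(0,\alpha]$. There are three possibilities.

*(i) $t\le t_1$.* On $(0,t_1)$ we have $0\le G'\le k$, so (13) gives $E''\le (G')^2/k\le k$. By (14), $\Psi+t^2G'\ge0$ on $[0,t_1]$. Then (12) gives $\Phi'(t)\ge0$. Since $t_1G'(t_1)=0$, we also obtain $\Psi(t_1)\ge0$; this holds trivially if $t_1=0$.

*(ii) $t>t_1$ and $g'(t)\ge0$.* By log-concavity, $G'\le0\le g'$ throughout $[t_1,t]$. At each $s$ in this interval, (13) and $G''\le(G')^2/G$ give

$$
g''=2G'+sG''+E''\le 2G'+\frac{s(G')^2}{G}+\frac{2E'G'}{G}=\frac{G'}{G}\,(2g'-sG')\le0.
$$

By (14), $\Psi(t)\ge\Psi(t_1)\ge0$, and so $\Phi'(t)\ge0$.

*(iii) $g'(t)<0$.* Log-concavity and $g(\alpha)\ge g(0)$ imply $g(t)\ge g(0)$. Then $\Psi(t)\ge0$ by its definition, and again $\Phi'(t)\ge0$.

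**Step 3: The case $g(\alpha)<g(0)$.** Put $Z=g(0)$ and $M=m(\alpha)$. Log-concavity and Jensen's inequality give $\frac1\alpha\int_0^\alpha g\ge\sqrt{Z\,g(\alpha)}$. Hence

$$
\Phi(\alpha)/\alpha\ge M-\big(\sqrt Z-\sqrt{g(\alpha)}\big)^2.
$$

This is nonnegative if $M\ge Z$. If $M<Z$, it suffices to prove

$$
g(\alpha)\ge\big(\sqrt Z-\sqrt M\big)^2. \tag{15}
$$

For $z\in(M,Z)$, define $t=t(z)>\alpha$ and $\sigma=\sigma(z)>0$ by

$$
\int_0^t s\,k(s)\,ds=z=\int_0^\sigma s\,k(-s)\,ds.
$$

The solution $t$ exists by (11), and $\sigma$ exists because $Z=\int_0^\infty s\,k(-s)\,ds$. Both are smooth and increasing in $z$. The function $J(a,b):=(a-b)f(a,b)$ is log-concave on $\{a>b\}$, and

$$
J(t,0)=1/t',\qquad J(0,-\sigma)=1/\sigma'.
$$

Let $\theta=\alpha/t$ and $\xi=(1-\theta)\sigma$, so that $(\alpha,-\xi)=(1-\theta)(0,-\sigma)+\theta\,(t,0)$. Log-concavity and the weighted arithmetic–geometric mean inequality give

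$$
J(\alpha,-\xi)\ge(\sigma')^{-(1-\theta)}(t')^{-\theta},\qquad
\xi'=(1-\theta)\sigma'+\theta\,\frac{\sigma t'}{t}\ge(\sigma')^{1-\theta}\Big(\frac{\sigma t'}{t}\Big)^{\theta}.
$$

Changing variables in the integral that defines $g(\alpha)$, we get

$$
g(\alpha)\ge\int_M^Z J(\alpha,-\xi)\,\xi'\,dz\ge\int_M^Z\Big(\frac\sigma t\Big)^{\alpha/t}dz\ge\int_M^Z e^{-\alpha/(2\sigma)}\,dz. \tag{16}
$$

The last step uses $\log y\le y/2$ with $y=t/\sigma$.

It remains to bound $\alpha/\sigma$. Let $\gamma(y):=\int_0^y se^{-s}\,ds=1-(1+y)e^{-y}$. I claim that

$$
M/z\ge\gamma(\alpha/\sigma). \tag{17}
$$

Define $\lambda$ by $k(\alpha)=k(0)e^{-\lambda\alpha}$. By log-concavity, $k(s)\ge k(0)e^{-\lambda s}$ on $[0,\alpha]$, and the reverse inequality holds outside this interval. If $\lambda\le1/\sigma$, then

$$
M\ge k(0)\int_0^\alpha se^{-s/\sigma}ds=k(0)\,\sigma^2\gamma(\alpha/\sigma),\qquad
z\le k(0)\int_0^\sigma se^{s/\sigma}ds=k(0)\,\sigma^2 ,
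$$

which gives (17). If $\lambda>1/\sigma$, then

$$
M\ge \frac{k(0)}{\lambda^2}\,\gamma(\lambda\alpha),\qquad
z-M\le\int_\alpha^\infty s\,k(s)\,ds\le\frac{k(0)}{\lambda^2}\,\big(1-\gamma(\lambda\alpha)\big).
$$

Thus $M/z\ge\gamma(\lambda\alpha)\ge\gamma(\alpha/\sigma)$, and (17) holds again.

Finally,

$$
\gamma(y)-(1-e^{-y/2})^2=e^{-y}\big(2e^{y/2}-2-y\big)\ge0.
$$

So (17) implies $e^{-\alpha/(2\sigma)}\ge1-\sqrt{M/z}$. Substituting into (16),

$$
g(\alpha)\ge\int_M^Z\Big(1-\sqrt{M/z}\Big)\,dz=\big(\sqrt Z-\sqrt M\big)^2.
$$

This is (15), and (10) follows.

**Step 4: Reflection.** Let $\tilde f(a,b)=f(-a,-b)$, and mark the associated objects with tildes. This density satisfies the same assumptions, and $\tilde T(p)=T(-p)$. By (1),

$$
\mathbb E\big[(a-b)\mathbf 1\{a>\alpha,\ b>\beta\}\big]=Q(\alpha,\beta)+T(\alpha)-T(\beta).
$$

Hence $\tilde R(-\alpha,-\beta)=(R+S)(\alpha,\beta)$. It follows that $\Pi_+(\alpha,\beta)$ and $\tilde\Pi_-(-\alpha,-\beta)$ have the same cross-derivative. The claim for $\Pi_+$ is therefore the claim for $\tilde\Pi_-$. ∎

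### A.3 Proof of Lemma 4

I first show that $\Pi$ is supermodular near every point $(\alpha,\beta)\ne(p^*,p^*)$.

On the open set $\{S>0\}$ we have $\Pi=\Pi_-$. There $\min\{\alpha,\beta\}<p^*$, because $T$ is decreasing on $[p^*,\infty)$. Lemma 3 therefore applies. The set $\{S<0\}$ is handled in the same way with $\Pi_+$.

Suppose $S(\alpha,\beta)=0$. Since $p^*$ is the only critical point of $T$, it lies strictly between $\alpha$ and $\beta$. By Lemma 3, both $\Pi_-$ and $\Pi_+$ are supermodular nearby. Moreover, at this point

$$
S_\alpha=\frac{T'(\alpha)}{\alpha-\beta}<0,\qquad S_\beta=\frac{T'(\beta)}{\beta-\alpha}<0.
$$

So $S$ is decreasing in both arguments on a small square around the point. For $u,v$ in that square,

$$
\begin{aligned}
\Pi_-(u)+\Pi_+(v)&=\Pi_-(u)+\Pi_-(v)-S(v)\\
&\le\Pi_-(u\wedge v)+\Pi_-(u\vee v)-S(u\vee v)\\
&\le\Pi(u\wedge v)+\Pi(u\vee v).
\end{aligned}
$$

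The same bound holds when one piece is used at both $u$ and $v$. Thus $\Pi$ is supermodular on the square.

By subdivision, $\Pi$ has a nonnegative increment over every compact rectangle that avoids $(p^*,p^*)$. Continuity extends this to all rectangles. These increments define a nonnegative measure $\pi$.

Finally, $(\alpha-\beta)(F-\Pi)$ is bounded, because $Q$ and $T$ are. So $F-\Pi\to0$ when either argument tends to $\pm\infty$ with the other fixed. Hence $\pi$ has distribution function $\Pi$ and the same marginals as $f$. ∎

### A.4 Proof of Theorem 2

**Step 1: The distributions.** Fix $\kappa\in(1,2)$. Let $X$ and $X'$ be independent with distribution function $H(t)=t^\kappa$ on $[0,1]$, density $h$, and mean $\mu=\kappa/(\kappa+1)$. Let $I(t)=\mathbb E(t-X)_+$, which equals $t^{\kappa+1}/(\kappa+1)$ on $[0,1]$.

Consider the expression $I(2c-\mu)-2I(c)H(c)$. It is positive at $c=\mu$, because $\mu^\kappa<1/2$. It is negative at $c=1/2$, because $(\kappa+1)^{\kappa+1}>4^\kappa$. Choose a zero $c\in(1/2,\mu)$ and set $\delta=\mu-c$. Then

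$$
V_0:=I(c-\delta)=2I(c)H(c). \tag{18}
$$

Let $a=X$ and $b=2c-X'$. These values are independent, lie in $[0,2]$, and have log-concave densities. Their means are $c+\delta$ and $c-\delta$. As $\kappa\downarrow1$, we have $c\to1/2$ and $\delta\to0$, and the joint density converges in $L^1$ to the uniform density on $[0,1]^2$. Call $W-\mathbb E[a]$ the *gain* of a mechanism.

**Step 2: Price mechanisms gain at most $V_0$.** By independence, an option mechanism has welfare at most $\mathbb E\max\{a,\mathbb E[b]\}$ or $\mathbb E\max\{b,\mathbb E[a]\}$, depending on the owner. Both equal $\mathbb E[a]+I(c-\delta)$.

For either owner, the gain from trade at a fixed price is log-concave in the price and symmetric about $c$. The best price is therefore $c$. If agent 1 is the owner, the gain is $2I(c)H(c)=V_0$. If agent 2 is the owner, it is

$$
2\big(I(c)+\delta\big)\big(1-H(c)\big)-2\delta=2\big(I(c)-\delta H(c)\big)-V_0\le V_0,
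$$

by convexity of $I$ and (18).

**Step 3: Implementing the table.** Let $y=1-x$ be the rule tabulated in Section 5. It is nonincreasing in $a$ and nondecreasing in $b$. Define

$$
Y_{s,t}=\mathbf 1\{a<c-s,\ b>c+t\},\qquad \omega=\frac{2e\delta}{\delta+e},\qquad \eta=\frac{\omega}{\delta+e}.
$$

Then

$$
y=\eta\big(\mathbf 1\{a<c-\delta\}+\mathbf 1\{b>c+\delta\}\big)+\omega\Big[\frac{Y_{e,e}}{2e}-\frac{Y_{\delta,e}+Y_{e,\delta}}{\delta+e}+\frac{Y_{\delta,\delta}}{2\delta}\Big].
$$

A function $u$ of a single value has $P_u\simeq0$. By (3), $P_{Y_{s,t}}\simeq-(s+t)Y_{s,t}$. Therefore

$$
P_x=-P_y\simeq\omega\,(Y_{e,e}-Y_{\delta,e}-Y_{e,\delta}+Y_{\delta,\delta})=\omega\,\mathbf 1\{\text{both hesitant}\}.
$$

Use the payments (2) with $r_1(b)=-P_x(0,b)$ and $r_2(a)=-P_x(a,0)$. A report of zero is not hesitant for either agent, and $P_x(0,0)=0$. Hence $B=\omega\,\mathbf 1\{\text{both hesitant}\}\ge0$, and the mechanism is feasible.

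The agents' utilities are $\int_0^a x(s,b)\,ds-r_1(b)$ and $\int_0^b y(a,s)\,ds-r_2(a)$. Monotonicity gives $P_x\ge0$ on $[0,2]^2$, so $r_1,r_2\le0$. The mechanism is thus individually rational.

**Step 4: Its gain.** Let $N(s)=I(c-s)+sH(c-s)$, so that $N'(s)=-s\,h(c-s)$. Then

$$
V(s,t):=\mathbb E[(b-a)Y_{s,t}]=N(s)H(c-t)+H(c-s)N(t).
$$

At the origin, $V=V_0$, $V_s=V_t$, $V_{st}=0$, and $V_{ss}=V_{tt}=h'(c)I(c)-h(c)H(c)$. The gain of the mechanism is

$$
\Gamma(e)=\frac{\delta V(e,e)+eV(\delta,\delta)}{\delta+e}+2\eta\big[V_0-V(\delta,e)\big]-\omega\big[H(c-e)-H(c-\delta)\big]^2.
$$

Thus $\Gamma(0)=V_0$, and

$$
\delta\,\Gamma'(0)=3V_0+2\delta V_s(0,0)+V(\delta,\delta)-4V(\delta,0)-2\delta\big[H(c)-H(c-\delta)\big]^2.
$$

Expand $V$ about the origin. The terms of order zero and one in $\delta$ cancel, leaving

$$
\delta\,\Gamma'(0)=\delta^2\big[h(c)H(c)-h'(c)I(c)\big]+O(\delta^3).
$$

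The remainder is uniform as $\kappa\downarrow1$, because the derivatives of $H$ involved are uniformly bounded near $1/2$. The bracket tends to $1/2$. So $\Gamma'(0)>0$ for all $\kappa$ close enough to $1$, and then $\Gamma(e)>V_0$ for small $e>0$. ∎

## Appendix B: Verifying Example 2

The density is nondecreasing, so the hazard rate is increasing. The mean is $2$ and $\mathbb E(a-2)_+=1/3$. By Proposition 1, the best price mechanism has welfare $7/3$.

For small $\varepsilon>0$, let $A=[2-\varepsilon,2+\varepsilon)$ and

$$
x=\tfrac12\,\mathbf 1\{b<2-\varepsilon\}+\tfrac14\,\mathbf 1\{a>2\}\big(\mathbf 1\{b<2-\varepsilon\}+\mathbf 1\{b<2+\varepsilon\}\big).
$$

This rule is monotone. By (3), $P_x\simeq-\frac\varepsilon4\mathbf 1\{a>2,\ b\in A\}$. Use the payments (2) with

$$
r_1(b)=-P_x(0,b)+\tfrac\varepsilon4\mathbf 1\{b\in A\},\qquad r_2(a)=-P_x(a,0).
$$

Then $B=\frac\varepsilon4\mathbf 1\{a\le2,\ b\in A\}\ge0$, and $\mathbb E[B]=O(\varepsilon^2)$. For $b\in A$ we have $P_x(0,b)=(2-\varepsilon)/2\ge\varepsilon/4$. Hence $r_1,r_2\le0$, and the mechanism is individually rational.

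The first term of $x$ contributes $\frac12T(2-\varepsilon)=\frac16+O(\varepsilon^2)$ to $\mathbb E[(a-b)x]$. The second contributes

$$
\frac16+\frac14\cdot\frac13\Big(\frac{2\varepsilon}{3}-\frac{\varepsilon}{6}\Big)+O(\varepsilon^2).
$$

Therefore $W=\frac73+\frac{\varepsilon}{24}+O(\varepsilon^2)$, which exceeds $7/3$ for small $\varepsilon$. ∎

## References

Babaioff, M., N. Nisan, and A. Shaulker (2026): "The Power and Limits of Money Burning in Bilateral Trade," arXiv:2611.05505.

Čopič, J. and C. Ponsatí (2016): "Optimal Robust Bilateral Trade: Risk Neutrality," *Journal of Economic Theory*, 163, 276–287.

de Clippel, G., V. Naroditskiy, M. Polukarov, A. Greenwald, and N. R. Jennings (2014): "Destroy to Save," *Games and Economic Behavior*, 86, 392–404.

Drexl, M. and A. Kleiner (2015): "Optimal Private Good Allocation: The Case for a Balanced Budget," *Games and Economic Behavior*, 94, 169–181.

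Green, J. and J.-J. Laffont (1979): *Incentives in Public Decision-Making*, North-Holland.

Guo, M. and V. Conitzer (2010): "Optimal-in-Expectation Redistribution Mechanisms," *Artificial Intelligence*, 174, 363–381.

Hagerty, K. M. and W. P. Rogerson (1987): "Robust Trading Mechanisms," *Journal of Economic Theory*, 42, 94–107.

Hartline, J. D. and T. Roughgarden (2008): "Optimal Mechanism Design and Money Burning," in *Proceedings of the 40th ACM Symposium on Theory of Computing*, 75–84.

Henstock, R. and A. M. Macbeath (1953): "On the Measure of Sum-Sets (I)," *Proceedings of the London Mathematical Society* (3), 3, 182–194.

Kang, Z. Y. and J. Vondrák (2019): "Fixed-Price Approximations to Optimal Efficiency in Bilateral Trade," working paper.

Mishra, D. and T. Sharma (2016): "Balanced Ranking Mechanisms," arXiv:1604.08379.

Moulin, H. (2009): "Almost Budget-Balanced VCG Mechanisms to Assign Multiple Objects," *Journal of Economic Theory*, 144, 96–119.

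Myerson, R. B. (1981): "Optimal Auction Design," *Mathematics of Operations Research*, 6, 58–73.

Pinelis, I. (2009): "Optimal Two-Value Zero-Mean Disintegration of Zero-Mean Random Variables," *Electronic Journal of Probability*, 14, 663–727.

Prékopa, A. (1973): "On Logarithmic Concave Measures and Functions," *Acta Scientiarum Mathematicarum (Szeged)*, 34, 335–343.

Shao, R. and L. Zhou (2016): "Optimal Allocation of an Indivisible Good," *Games and Economic Behavior*, 100, 95–112.
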